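\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\bfk}{\mathbf k}
\newcommand{\bfr}{\mathbf r}
\newcommand{\UU}{\mathbb U}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cl}[1]{\langle #1\rangle}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Operator identities and addition theorems]{Operator identities, addition theorems and Rota's classification problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rota asked which algebraic identities can be satisfied by a linear operator on an algebra. A bilinear identity in two ordered variables is recorded by a polynomial in three commuting variables. In characteristic zero we answer the question for every irreducible polynomial that involves all three, with no restriction on its degree or shape. Such an identity is satisfied by an operator whose powers are linearly independent over the algebra if and only if it is the addition theorem of an algebraic function on the additive group, the multiplicative group or an elliptic curve. The answer is the same for Lie algebras. For reducible identities we determine which irreducible factors can occur. As applications, we obtain elliptic operator identities and list the irreducible homogeneous identities of every degree.
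\end{abstract}

\maketitle

\tableofcontents

\noindent
{\bf Key words: } operated algebras, operator identities, Rota's classification problem, Rota--Baxter operators, addition theorems, elliptic curves, abelian relations.

\section{Introduction}

\subsection{Motivation}
We connect a problem about linear operators with a classical topic in function theory. The problem is due to Rota~\cite{Ro}, who asked for all the algebraic identities that a linear operator on an algebra can satisfy, and who expected very few of them. The topic is that of algebraic addition theorems, that is, polynomial relations between $r(g)$, $r(h)$ and $r(g+h)$. By a theorem of Weierstrass, a meromorphic function on $\mathbb C$ with such a relation is rational, rational in an exponential, or elliptic.

An early approach to Rota's problem is due to Freeman~\cite{Fr}. The free operated algebras of Guo~\cite{Gu} gave the problem a precise language, and two lines of work followed. The first uses rewriting systems and Gr\"obner--Shirshov bases~\cite{GG,GGZ,ZGG}. It produced conjectural lists for identities of two prescribed shapes, the differential type~\cite{GSZ} and the Rota--Baxter type~\cite{GGSZ}. In the second, Bremner and Elgendy~\cite{BE} and Bremner~\cite{Br} used the rank of a matrix of consequences to classify, by computer, homogeneous identities in which the operator occurs at most three times. These lists fix either the shape of the identity or its degree.

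Here we fix neither, and we ask which identities are satisfied by some operator. Degenerate operators have to be excluded, since every bilinear identity holds on an algebra with zero product. We exclude those whose powers are linearly dependent over the algebra. We prove that the irreducible identities which survive are exactly the addition theorems, leaving aside those in which the operator is absent from one of the three possible positions. Derivations and Rota--Baxter operators of weight zero belong to the additive group. Endomorphisms and Rota--Baxter operators of nonzero weight belong to the multiplicative group. There is exactly one further source of such identities, namely elliptic curves.

\subsection{Definitions and examples}
Throughout, $\bfk$ is an algebraically closed field of characteristic zero.

\begin{defn}
Let $P$ be a linear operator on a $\bfk$-algebra $A$. For a polynomial $F=\sum F_{ijl}\,s^it^ju^l$ in $\bfk[s,t,u]$ put
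$$F[x,y]=\sum F_{ijl}\,P^l\big(P^i(x)\,P^j(y)\big).$$
If $F[x,y]=0$ for all $x,y\in A$, then $F$ is an {\bf identity} of $P$, and $P$ is an {\bf $F$-operator}.
An irreducible polynomial is {\bf one-sided} if it involves $u$ but omits $s$ or $t$. A polynomial is {\bf full} if it involves $u$ and has no one-sided factor. Thus an irreducible polynomial is full when it involves all three variables.
\end{defn}

\begin{defn}
The operator $P$ is {\bf transcendental} if $A\neq0$ and, for $c_0,\dots,c_m\in A$, the relation $\sum_i c_iP^i(x)=0$ for all $x\in A$ forces $c_0=\dots=c_m=0$. A polynomial is {\bf realizable} if it is an identity of a transcendental operator on some associative algebra.
\end{defn}

A nonzero derivation of a field, an endomorphism of infinite order of a field, and integration on $\bfk[X]$ are transcendental.

\begin{defn}\label{de:add}
Let $G$ be a connected algebraic group of dimension one, so that $G$ is $\Ga$, $\Gm$ or an elliptic curve. We write it additively. An {\bf algebraic function on $G$} is a triple $\bfr=(C,\phi,r)$ consisting of a curve $C$, a nonconstant rational map $\phi\colon C\dashrightarrow G$ and a nonconstant rational function $r$ on $C$. One should think of the multivalued function $r\circ\phi^{-1}$. Let $C^\circ$ be the domain of $\phi$, so that $C^\circ\to G$ is finite and flat.

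For three algebraic functions $\bfr_i=(C_i,\phi_i,r_i)$ on $G$, put
\begin{equation}\label{eq:Z}
Z=\{(p_1,p_2,p_3)\in C_1^\circ\times C_2^\circ\times C_3^\circ \mid \phi_3(p_3)=\phi_1(p_1)+\phi_2(p_2)\}.
\end{equation}
This is finite and flat over any two of the three factors, so each irreducible component of $Z$ maps onto their product. The image of a component under $(r_1,r_2,r_3)$ is therefore dense in the zero set of an irreducible full polynomial. We call it a {\bf mixed addition polynomial}. If $\bfr_1=\bfr_2=\bfr_3$, we call it an {\bf addition polynomial}.
\end{defn}

\begin{exam}\label{ex:list}
\begin{enumerate}
\item The following identities are addition polynomials. Each is the numerator of $f(u)-f(s)-f(t)$ on $\Ga$, or of $f(u)-f(s)f(t)$ on $\Gm$, and $r$ is the inverse of $f$. Here $\lambda\neq0$.
\smallskip
\begin{center}
\small
\begin{tabular}{llll}
operator & $F$ & $G$ & $f(s)$\\ \hline
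derivation & $u-s-t$ & $\Ga$ & $s$\\
Rota--Baxter, weight $0$ & $st-u(s+t)$ & $\Ga$ & $1/s$\\
Reynolds & $st-u(s+t-st)$ & $\Ga$ & $1/s-1$\\
endomorphism & $u-st$ & $\Gm$ & $s$\\
differential, weight $\lambda$ & $u-s-t-\lambda st$ & $\Gm$ & $1+\lambda s$\\
Rota--Baxter, weight $\lambda$ & $st-u(s+t+\lambda)$ & $\Gm$ & $1+\lambda/s$\\
modified Rota--Baxter & $st-u(s+t)+\lambda^2$ & $\Gm$ & $(s+\lambda)/(s-\lambda)$
\end{tabular}
\end{center}
\smallskip
\item The averaging identity $t(u-s)$ and the Nijenhuis identity $(u-s)(u-t)$ are multiples of the one-sided identity $u-s$ of a left multiplication.
\item Let $\wp,\wp'$ be the coordinates on the elliptic curve $\wp'^2=4\wp^3-g_2\wp-g_3$. The addition polynomial of $\wp$ is
$(st+su+tu+g_2/4)^2-(4stu-g_3)(s+t+u)$. As an operator identity it reads
\begin{align*}
&P^2(x)P^2(y)+P^2\big(P^2(x)y-2P(x)P(y)+xP^2(y)\big)\\
&\quad-2P\big(P^2(x)P(y)+P(x)P^2(y)\big)\\
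&\quad+\tfrac{g_2}{2}\big(P(x)P(y)+P(P(x)y)+P(xP(y))\big)\\
&\quad+g_3\big(P(x)y+xP(y)+P(xy)\big)+\tfrac{g_2^2}{16}\,xy=0 .
\end{align*}
It is satisfied by $P(X^n)=\wp(ng)X^n$ on $X\bfk[X]$, for any point $g$ of infinite order.
\end{enumerate}
\end{exam}

\subsection{Outline of the paper}
In Section~\ref{sec:prod} we attach a multivalued product to an identity and compare the two bracketings of $xyz$. In Section~\ref{sec:forms} we show that a single coincidence between the two bracketings produces an algebraic group.

Section~\ref{sec:irr} contains the main result: \emph{an irreducible full polynomial is realizable if and only if it is an addition polynomial} (Theorem~\ref{thm:main}). This is decided by comparing two resultants. The same list answers the question for commutative algebras and for Lie algebras (Corollary~\ref{co:lie}). It also contains every irreducible full identity that is Gr\"obner--Shirshov with a leading word of differential or Rota--Baxter shape (Corollary~\ref{co:gs}).

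In Section~\ref{sec:red} we consider any transcendental operator with a nonzero identity. Unless its minimal polynomial has a one-sided factor, all the factors that involve $u$ are mixed addition polynomials, and this statement is sharp (Theorem~\ref{thm:red}). In Section~\ref{sec:lists} we list the irreducible identities for which the two bracketings agree completely (Theorem~\ref{thm:closed}), those of degree one in some variable (Corollary~\ref{co:affine}), and the homogeneous ones, of which there are finitely many in each degree (Corollary~\ref{co:hom}).

Rota's problem has no agreed formalization, and ours has limits. For associative algebras we do not treat identities that contain both orders of $x$ and $y$, or the constant $P(1)$. One-sided identities are determined only for unitary algebras. In the reducible case we find the possible factors, but not which products of them are realizable.

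Several ideas are borrowed. Polynomials acting on a multilinear map through operators on its arguments are studied by First, Maglione and Wilson~\cite{FMW}. The passage from associativity to a group is an instance of the group configuration theorem of Zilber and Hrushovski~\cite[Chapter~5]{Pi}, which also underlies~\cite{ES}. We prove the case we need directly, using the abelian relations of web geometry~\cite{PP} and an argument with invariant forms in the style of Ax~\cite{Ax}. The laws in Section~\ref{sec:lists} extend Buchstaber's coset construction~\cite{Bu}, whose polynomials are computed in~\cite{BK}. For multivalued laws with a unit, Kornev~\cite{Ko} has proved commutativity on the projective line and classified the formal laws in characteristic zero. No unit is assumed here.
\medskip

\noindent
{\bf Notations: } Algebras need not be unitary. Polynomials that differ by a nonzero scalar factor are identified. Curves $C$ are smooth, projective and irreducible, and $G$ is always a connected group of dimension one.

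We fix an algebraically closed extension $\UU$ of $\bfk$ of countably infinite transcendence degree. Automorphisms of $\UU$ are over $\bfk$, and \emph{independent} means algebraically independent over $\bfk$. We write $\cl{a_1,\dots,a_n}$ for the algebraic closure of $\bfk(a_1,\dots,a_n)$ in $\UU$. Differentials are taken over $\bfk$, so $a_1,\dots,a_n$ are independent exactly when $da_1,\dots,da_n$ are linearly independent. The pullback of a $1$-form $\omega$ along a $\UU$-point $p$ is denoted by $\omega(p)$.

\section{Operator identities in terms of multivalued products}\label{sec:prod}

\subsection{The ideal of identities}
By~\cite[Sections 2 and 3]{Gu}, the free operated nonunitary algebra on a set has a basis of bracketed words, or equivalently of peak-free Motzkin paths with decorated level steps. Write $U$ and $D$ for up and down steps. A peak-free path whose level steps are $x$ and then $y$ equals $U^{l+i}xD^iU^jyD^{j+l}$ for unique $i,j,l\ge0$, and it corresponds to $P^l(P^i(x)P^j(y))$. So $F\mapsto F[x,y]$ is a bijection onto the bilinear operated polynomials in which $x$ precedes $y$. The {\bf free $F$-algebra} is the quotient of the free operated algebra by the operated ideal generated by all values of $F[\,\cdot\,,\cdot\,]$.

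Let $I_P\subseteq\bfk[s,t,u]$ be the set of identities of $P$.

\begin{lemma}\label{le:basic}
Let $P$ be an operator on a nonzero algebra $A$, not necessarily associative.
\begin{enumerate}
\item $I_P$ is an ideal.
\item If $P$ is transcendental, then $I_P\cap\bfk[s,t]=0$, and $\sum_l H_l[x,y]\,P^l(z)$ vanishes identically only if all $H_l$ lie in $I_P$. In particular the trilinear maps $(P^i(x)P^j(y))P^l(z)$ are linearly independent.
\item Suppose that $P$ has infinitely many eigenspaces $E$ such that $cE\ne0$ for all nonzero $c\in A$. Then $P$ is transcendental.
\end{enumerate}
\end{lemma}

\begin{proof}
(a). Multiplying $F$ by $s$, $t$ or $u$ replaces $F[x,y]$ by $F[P(x),y]$, $F[x,P(y)]$ or $P(F[x,y])$.

(b). The powers of $P$ are linearly independent over $\bfk$, as one sees by multiplying a relation on the left by a nonzero element of $A$. If $\sum_j h_j(s)t^j\in I_P$, then transcendence gives $h_j(P)=0$, so $h_j=0$. The second claim is the definition with $c_l=H_l[x,y]$, and the third follows from the first two.

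(c). If $\sum c_iP^i=0$, then $\sum\lambda^ic_i=0$ for the eigenvalue $\lambda$ of each such $E$. There are infinitely many such $\lambda$, so all $c_i$ vanish.
\end{proof}

\subsection{The two bracketings}
A {\bf triangle} is a triple in $\UU$ of transcendence degree two in which any two entries are independent. Triangles are the generic zeros of irreducible full polynomials. A zero of an irreducible full polynomial is a triangle as soon as two of its entries are independent.

Let $F$ be full. For independent $a,b\in\UU$ put
$$a*b=\{v\in\UU\mid F(a,b,v)=0\}.$$
This set is finite and nonempty, and $(a,b,v)$ is a triangle for each $v\in a*b$. For independent $a,b,c$ we can therefore form the finite sets $(a*b)*c$ and $a*(b*c)$. Consider the resultants
\begin{align*}
R_1&=\Res_V\big(F(a,b,V),F(V,c,Q)\big),\\
R_2&=\Res_V\big(F(b,c,V),F(a,V,Q)\big)
\end{align*}
in $\bfk[a,b,c,Q]$. By the product formula for resultants they are nonzero, and their roots in $Q$ form the sets $(a*b)*c$ and $a*(b*c)$ respectively.

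\begin{defn}
A full polynomial $F$ is {\bf compatible} if $(a*b)*c$ and $a*(b*c)$ meet, and {\bf closed} if they are equal. A {\bf configuration} is a tuple $(a,b,c,v,w,q)$ with $a,b,c$ independent such that
$$(a,b,v),\quad (b,c,w),\quad (v,c,q),\quad (a,w,q)$$
are triangles.
\end{defn}

These notions do not depend on the choice of $a,b,c$. Each common root $q$ of $R_1$ and $R_2$ belongs to a configuration whose four triangles are zeros of $F$.

Let $N$ be the space of trilinear maps $A^3\to A$. It is a module over $\bfk[a,b,c,Q]$, where $a,b,c$ apply $P$ to the three arguments and $Q$ applies $P$ to the value.

\begin{lemma}\label{le:res}
Let $F$ be full and let $P$ be an $F$-operator on an algebra that is not necessarily associative. The $\bfk[a,b,c,Q]$-linear map
$$\Lambda\colon\bfk[a,b,c,Q,V]\to N,\qquad a^ib^jc^lQ^mV^n\mapsto P^m\Big(P^n\big(P^i(x)P^j(y)\big)P^l(z)\Big),$$
vanishes on the ideal $\big(F(a,b,V),F(V,c,Q)\big)$. Moreover $R_1$ annihilates $(xy)z$, and $R_2$ annihilates $x(yz)$.
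\end{lemma}

\begin{proof}
The products of the displayed monomial with the two generators are sent to
$$P^m\big(P^n(F[P^ix,P^jy])\,P^lz\big)\quad\text{and}\quad P^m\big(F[P^n(P^ix\,P^jy),P^lz]\big),$$
which vanish. The resultant $R_1$ lies in the ideal, and $\Lambda(1)=(xy)z$. The claim about $R_2$ is symmetric.
\end{proof}

\section{Associativity in terms of differential forms}\label{sec:forms}

\subsection{Abelian relations}
For $a\in\UU\setminus\bfk$, a {\bf form over $a$} is an element of $\cl a\,da$. This notion depends only on the field $\cl a$, and such forms are closed. An {\bf abelian relation} of a triangle $(a,b,v)$ is an equation $\omega_v=\omega_a+\omega_b$ between nonzero forms over $v$, $a$ and $b$.

\begin{lemma}\label{le:unique}
Let $\omega_v=\omega_a+\omega_b$ be an abelian relation. If $\omega'_v=\omega'_a+\omega'_b$ for forms over $v,a,b$, then $(\omega'_a,\omega'_b,\omega'_v)=\lambda(\omega_a,\omega_b,\omega_v)$ for some $\lambda\in\bfk$.
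\end{lemma}

\begin{proof}
Write $\omega'_x=\lambda_x\omega_x$ with $\lambda_x\in\cl x$. Since $\omega_a$ and $\omega_b$ are linearly independent, $\lambda_a=\lambda_v=\lambda_b$. This element lies in $\cl a\cap\cl b=\bfk$.
\end{proof}

\begin{lemma}\label{le:sep}
For every configuration there are nonzero forms $\omega_x$ over each of its six entries $x$ such that
$$\omega_v=\omega_a+\omega_b,\qquad \omega_w=\omega_b+\omega_c,\qquad \omega_q=\omega_a+\omega_b+\omega_c .$$
In particular these forms give abelian relations of all four triangles.
\end{lemma}

\begin{proof}
Let $\partial_a,\partial_b,\partial_c$ be the partial derivatives on $\cl{a,b,c}$. Since $(v,c,q)$ and $(a,w,q)$ are triangles, the chain rule gives nonzero elements
$$\rho=\frac{\partial_aq}{\partial_bq}=\frac{\partial_av}{\partial_bv}\in\cl{a,b},\qquad
\rho'=\frac{\partial_cq}{\partial_bq}=\frac{\partial_cw}{\partial_bw}\in\cl{b,c}.$$
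The form $\theta=\rho\,da+db+\rho'\,dc$ is a multiple of $dq$. Therefore
$$0=\theta\wedge d\theta=(\rho\,\partial_b\rho'-\rho'\,\partial_b\rho)\,da\wedge db\wedge dc .$$
So $\ell=\partial_b\rho/\rho=\partial_b\rho'/\rho'$ lies in $\cl{a,b}\cap\cl{b,c}=\cl b$.

Let $n$ be the degree of $\rho$ over $\cl b(a)$, and let $\nu\in\cl b(a)$ be its norm. Every conjugate of $\rho$ has logarithmic derivative $\ell$ for $\partial_b$, so $\partial_b\nu/\nu=n\ell$. Write $\nu=\nu_0f_1/f_2$ with $\nu_0\in\cl b$ and $f_1,f_2$ monic polynomials in $a$ over $\cl b$. The terms $\partial_bf_i/f_i$ have negative degree in $a$, and hence $\partial_b\nu_0/\nu_0=n\ell$.

Put $\beta=\nu_0^{-1/n}\in\cl b$. Then $\partial_b$ kills $\beta\rho$ and $\beta\rho'$, so $\beta\rho\in\cl a$ and $\beta\rho'\in\cl c$. Define
$$\omega_a=\beta\rho\,da,\qquad\omega_b=\beta\,db,\qquad\omega_c=\beta\rho'\,dc.$$
The three sums in the statement are closed, and they are nonzero multiples of $dv$, $dw$ and $dq$. If $\xi\,dv$ is closed, then $d\xi\wedge dv=0$, so $\xi\in\cl v$. The same applies to $w$ and $q$.
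\end{proof}

The {\bf type} of a pair $(a,\omega_a)$, where $\omega_a$ is a nonzero form over $a$, is its orbit under the automorphisms of $\UU$. The group $\bfk^\times$ acts on types by scaling the form.

\begin{prop}\label{pp:type}
Let $F$ be irreducible and compatible. Then every generic zero $(a,b,v)$ of $F$ has an abelian relation, and the pairs $(a,\omega_a)$, $(b,\omega_b)$ and $(v,\omega_v)$ have the same type.
\end{prop}

\begin{proof}
All generic zeros of $F$ are conjugate. So we may assume that $(a,b,v)$ belongs to a configuration whose four triangles are generic zeros of $F$. Choose forms by Lemma~\ref{le:sep}, and write $[x]$ for the type of $(x,\omega_x)$. By conjugacy and Lemma~\ref{le:unique}, there are $\lambda_1,\lambda_2,\lambda_3\in\bfk^\times$ with
\begin{align*}
([b],[c],[w])&=\lambda_1([a],[b],[v]),\\
([v],[c],[q])&=\lambda_2([a],[b],[v]),\\
([a],[w],[q])&=\lambda_3([a],[b],[v]).
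\end{align*}
The first column shows that $[a],[b],[v]$ lie in one $\bfk^\times$-orbit. Hence they have a common stabilizer $\mu$, and $\lambda_3\in\mu$. Comparing the two expressions for $[q]$ gives $\lambda_2\in\mu$. Comparing the two for $[c]$ then gives $\lambda_1\in\mu$. Thus $[b]=[a]=[v]$.
\end{proof}

\subsection{Integration of abelian relations}
An invariant $1$-form $\theta$ on a commutative algebraic group satisfies $\theta(g+h)=\theta(g)+\theta(h)$. We use the following theorem of Rosenlicht~\cite[Chapter V, no.~10]{Se}. \emph{Every rational $1$-form on a curve $C$ is the pullback of an invariant form under a rational map from $C$ to a connected commutative algebraic group.} The group is a generalized Jacobian of $C$.

\begin{lemma}\label{le:sub}
Let $W$ be an irreducible closed subvariety of a connected commutative algebraic group $J$, and let $\theta$ be an invariant form that vanishes on $W$. Then $W$ lies in a coset of a connected closed subgroup $H$ on which $\theta$ vanishes. If $\dim J=2$, $\dim W=1$ and $\theta\ne0$, then $W$ is a coset of $H$ and $\dim H=1$.
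\end{lemma}

\begin{proof}
The subgroup $H$ generated by $W-W$ is closed and connected. For some $n$ it is the image of the alternating sum map $W^{2n}\to J$. The pullback of $\theta$ under this map is zero. In characteristic zero a dominant morphism is injective on forms, so $\theta$ vanishes on $H$. If $\theta\ne0$, then $H\ne J$, which gives the last claim.
\end{proof}

\begin{prop}\label{pp:int}
For $i=1,2,3$, let $\omega_i$ be a nonzero rational form on a curve $C_i$, and let $p_i\in C_i(\UU)$ be nonconstant. Suppose that $(p_1,p_2)$ is generic on $C_1\times C_2$ and that $\omega_3(p_3)=\omega_1(p_1)+\omega_2(p_2)$. Then there are a group $G$, an invariant form $\eta$ on $G$ and rational maps $\phi_i\colon C_i\dashrightarrow G$ with
$$\phi_i^*\eta=\omega_i,\qquad \phi_3(p_3)=\phi_1(p_1)+\phi_2(p_2).$$
Consequently, an irreducible full polynomial is a mixed addition polynomial if and only if its generic zero has an abelian relation.
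\end{prop}

\begin{proof}
Write $\omega_i=j_i^*\theta_i$ with $j_i\colon C_i\dashrightarrow J_i$ as in Rosenlicht's theorem. The form $\theta=\theta_1+\theta_2-\theta_3$ on $J=J_1\times J_2\times J_3$ vanishes on the locus $W$ of the point $(j_1(p_1),j_2(p_2),j_3(p_3))$. Take $H$ from Lemma~\ref{le:sub}. Then $\theta$ descends to an invariant form $\bar\theta$ on $J/H$.

Let $\psi_1,\psi_2,\psi_3$ be the maps to $J/H$ induced by $(j_1,0,0)$, $(0,j_2,0)$ and $(0,0,-j_3)$. They satisfy $\psi_i^*\bar\theta=\omega_i$. The point $\psi_1(p_1)+\psi_2(p_2)-\psi_3(p_3)$ is constant, and we make it zero by translating $\psi_3$.

The closure $Y_i$ of the image of $\psi_i$ is an irreducible curve, and $Y_1+Y_2\subseteq Y_3$. Hence $Y_1+y=Y_3$ for every $y\in Y_2(\bfk)$, and so $Y_2-Y_2$ stabilizes $Y_1$. The stabilizer of a curve has dimension at most one. Its identity component $G$ thus has dimension one, and the $Y_i$ are cosets of $G$. Choose $y_1\in Y_1(\bfk)$ and $y_2\in Y_2(\bfk)$, and put $y_3=y_1+y_2$. Then $\phi_i=\psi_i-y_i$ and $\eta=\bar\theta|_G$ are as required.

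Given an abelian relation of $(a,b,v)$, apply this to the curves with function fields $\bfk(x,\omega_x/dx)$ for $x=a,b,v$. The point $(p_1,p_2,p_3)$ is then generic on a component of the surface in Eq.~\eqref{eq:Z}. Conversely, evaluating a nonzero invariant form on the equation in~\eqref{eq:Z} gives an abelian relation.
\end{proof}

Call $\phi\colon C\dashrightarrow G$ {\bf primitive} if it is nonconstant and does not factor through an isogeny $G'\to G$ of degree greater than one. Translates of a primitive map are primitive.

\begin{prop}\label{pp:prim}
\begin{enumerate}
\item Let $\omega\neq0$ be a form on $C$ that is pulled back from an invariant form on a group of dimension one. Let $p_1,p_2,p_3\in C(\UU)$ be nonconstant points with $\omega(p_3)=\omega(p_1)+\omega(p_2)$. Then $\omega=\phi^*\eta$ for an invariant form $\eta$ and a primitive $\phi\colon C\dashrightarrow G$ with $\phi(p_3)=\phi(p_1)+\phi(p_2)$.
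\item If $\phi_1=\phi_2=\phi_3=\phi$ is primitive, then the surface $Z$ in Eq.~\eqref{eq:Z} is irreducible.
\end{enumerate}
\end{prop}

\begin{proof}
(a). Among all presentations $\omega=\phi^*\eta$, choose one with $\phi$ of least degree. This $\phi$ is primitive. The point $e=\phi(p_3)-\phi(p_1)-\phi(p_2)$ has $\eta(e)=0$, so it is constant. Replace $\phi$ by $\phi+e$.

(b). Let $m\colon C^\circ\times C^\circ\to G$ be the map $\phi(p_1)+\phi(p_2)$. The generic fibre of $Z\to C^\circ\times C^\circ$ is the spectrum of $\bfk(C\times C)\otimes_{\bfk(G)}\bfk(C)$, formed by means of $m$ and $\phi$. It suffices to show that this is a field. That holds if $\bfk(G)$ is algebraically closed in $\bfk(C\times C)$.

Let $\alpha\colon G'\to G$ be the normalization of $G$ in the algebraic closure of $\bfk(G)$ in $\bfk(C\times C)$. Since $C^\circ\times C^\circ$ is normal, $m=\alpha\circ m'$ for a morphism $m'$. For each $p\in C^\circ(\bfk)$ the map $m'(\,\cdot\,,p)\colon C^\circ\to G'$ is finite, hence surjective. So the branch points of $\alpha$ are branch points of $\phi+\phi(p)$. They therefore lie in $B+\phi(p)$, where $B$ is the finite branch set of $\phi\colon C^\circ\to G$. These translates of $B$ have empty intersection, so $\alpha$ is \'etale.

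In characteristic zero, a connected finite \'etale cover of $\Ga$, $\Gm$ or an elliptic curve is an isogeny for a suitable group law. A translate of $\phi$ factors through $\alpha$, so $\alpha$ has degree one.
\end{proof}

\section{Irreducible identities in terms of addition theorems}\label{sec:irr}

\begin{theorem}\label{thm:main}
Let $F\in\bfk[s,t,u]$ be irreducible and involve all three variables. The following are equivalent.
\begin{enumerate}
\item $F$ is realizable.
\item The words $P^i(x)P^j(y)P^l(z)$, $i,j,l\geq0$, are linearly independent in the free $F$-algebra on $\{x,y,z\}$.
\item $F$ is compatible, that is, $R_1$ and $R_2$ have a common factor that involves $Q$.
\item $F$ is the addition polynomial of an algebraic function on $\Ga$, $\Gm$ or an elliptic curve.
\item There is a sequence $\rho_1,\rho_2,\dots$ in $\bfk$, taking infinitely many values, such that $P(X^n)=\rho_nX^n$ defines an $F$-operator on $X\bfk[X]$.
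\end{enumerate}
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b). A linear relation in the free $F$-algebra holds for every $F$-operator. Now apply Lemma~\ref{le:basic}(b).

(b)$\Rightarrow$(c). By Lemma~\ref{le:res} and associativity, both $R_1$ and $R_2$ annihilate $xyz$. If they were coprime in $\bfk(a,b,c)[Q]$, the ideal they generate would contain a nonzero element of $\bfk[a,b,c]$. This would contradict (b).

(c)$\Rightarrow$(d). Take a generic zero $(a,b,v)$ and an abelian relation as in Proposition~\ref{pp:type}. Let $C$ be the curve with function field $\bfk(a,\omega_a/da)$. Let $r$ and $\omega$ be the function and the form on $C$ given by $a$ and $\omega_a$, so that
\begin{equation}\label{eq:C}
\bfk(C)=\bfk(r,\omega/dr).
\end{equation}
Since the three types agree, there are points $p_1,p_2,p_3\in C(\UU)$ at which $(r,\omega)$ takes the values $(a,\omega_a)$, $(b,\omega_b)$ and $(v,\omega_v)$. By Proposition~\ref{pp:int}, $\omega$ is pulled back from an invariant form on a group of dimension one. Proposition~\ref{pp:prim}(a) now gives a primitive $\phi$ with $\omega=\phi^*\eta$ and $\phi(p_3)=\phi(p_1)+\phi(p_2)$. So $F$ is the addition polynomial of $(C,\phi,r)$.

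(d)$\Rightarrow$(e). Let $F$ be an addition polynomial of $(C,\phi,r)$. Apply Proposition~\ref{pp:prim}(a) to a generic point of the component that defines $F$. This allows us to assume that $\phi$ is primitive, and then $Z$ is irreducible. Hence $F(r(p_1),r(p_2),r(p_3))=0$ at every point of $Z$ where the three values are finite.

The group $G(\bfk)$ has an element $g$ of infinite order. This is clear for $\Ga$ and $\Gm$. An elliptic curve over an algebraically closed field of characteristic zero has infinite rank~\cite[Theorem~10.1]{FJ}. Replacing $g$ by a multiple, we may assume that no $ng$ with $n\ge1$ is the image of a pole of $r$.

Choose $p_n\in C^\circ(\bfk)$ with $\phi(p_n)=ng$, and put $\rho_n=r(p_n)$. The points $p_n$ are distinct, so $\rho_n$ takes infinitely many values. Since $(p_m,p_n,p_{m+n})\in Z$, we get
$$F[X^m,X^n]=F(\rho_m,\rho_n,\rho_{m+n})X^{m+n}=0 .$$

(e)$\Rightarrow$(a). This follows from Lemma~\ref{le:basic}(c).
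\end{proof}

Thus if $F$ is not an addition polynomial, there is a fixed nontrivial linear relation among the products $P^i(x)P^j(y)P^l(z)$ that holds for every $F$-operator on every associative algebra.

\begin{coro}\label{co:deg}
A realizable irreducible full polynomial has the same degree in each of its three variables. It determines the group $G$ up to isogeny.
\end{coro}

\begin{proof}
Take $(C,\phi,r)$ with $Z$ irreducible, and let $\delta$ be the degree of $Z$ over the surface $F=0$. The map from $Z$ to each of the three coordinate planes has degree $(\deg r)^2\deg\phi$. So each partial degree of $F$ equals $(\deg r)^2\deg\phi/\delta$.

Two presentations of $F$ give nonconstant points $g\in G(\cl a)$ and $g'\in G'(\cl a)$. By Lemma~\ref{le:unique}, $\eta(g)=\eta'(g')$ for suitable nonzero invariant forms. By Lemma~\ref{le:sub}, the locus of $(g,g')$ is a coset of a subgroup of dimension one in $G\times G'$. That subgroup is isogenous to both $G$ and $G'$.
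\end{proof}

In particular, the identity in Example~\ref{ex:list}(c) is not the addition polynomial of any algebraic function on $\Ga$ or $\Gm$.

In a commutative algebra or a Lie algebra, every bilinear operator identity without constants can be written with $x$ before $y$. Our definitions apply to these algebras without change.

\begin{coro}\label{co:lie}
An irreducible full polynomial $F$ is an identity of a transcendental operator on a Lie algebra if and only if it is an addition polynomial. The same holds for commutative associative algebras.
\end{coro}

\begin{proof}
The commutative case is contained in Theorem~\ref{thm:main}. If $F$ is an addition polynomial, let the operator in part (e) act on the second factor of $\mathfrak{sl}_2\otimes X\bfk[X]$. This is an $F$-operator, and it is transcendental by Lemma~\ref{le:basic}(c).

Conversely, let $P$ be a transcendental $F$-operator on a Lie algebra. By antisymmetry, $F(t,s,u)\in I_P$. It is proportional to $F$, since otherwise eliminating $u$ would give a nonzero element of $I_P\cap\bfk[s,t]$. So $a*b=b*a$.

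By Lemma~\ref{le:res} and the Jacobi identity $[[x,y],z]=[x,[y,z]]-[y,[x,z]]$, the map $[[x,y],z]$ is annihilated by $R_1$ and by $R_2(a,b,c,Q)\,R_2(b,a,c,Q)$. By Lemma~\ref{le:basic}(b), these two polynomials have a common root. Hence $(a*b)*c=(b*a)*c$ meets $a*(b*c)$ or $b*(a*c)$. In either case $F$ is compatible.
\end{proof}

\begin{coro}\label{co:gs}
Let $F$ be irreducible and full. Fix $i,j,l\geq 0$ such that $l\ge1$ or $\min(i,j)\ge1$. Suppose that the bracketed words with no subword of the form $P^l(P^i(f_1)P^j(f_2))$ are linearly independent in the free $F$-algebra on $\{x,y,z\}$. Then $F$ is an addition polynomial.
\end{coro}

The hypothesis holds when the elements $F[f_1,f_2]$ form a Gr\"obner--Shirshov basis with these leading words~\cite{GG}. The differential shape is $(i,j,l)=(0,0,1)$, and the Rota--Baxter shape is $(1,1,0)$.

\begin{proof}
If $l\ge1$, then Theorem~\ref{thm:main}(b) holds. Otherwise the words $P^m(P^n(x)\,y\,P^{n'}(z))$ are linearly independent, so the ideal $(R_1,R_2)$ meets $\bfk[a,c,Q]$ trivially. Then $R_1$ and $R_2$ have a common zero $(a',b',c',q')\in\UU^4$ with $a',c',q'$ independent.

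The leading coefficient of $F(V,c',q')$ in $V$ does not vanish. So the vanishing of $R_1$ gives a $v$ with $F(v,c',q')=F(a',b',v)=0$. Now $(v,c',q')$ is a triangle, so $a',v,c'$ are independent. Then $(a',b',v)$ is a triangle, so $a',b',c'$ are independent. Thus $F$ is compatible.
\end{proof}

\begin{remark}
Let $P$ be a transcendental operator on a unitary algebra. If $F\in\bfk[s,u]$ is an irreducible identity of $P$, then putting $y=1$ gives $F(s,s)=0$, so $F=u-s$. The case $F\in\bfk[t,u]$ is symmetric. So an irreducible identity of $P$ is an addition polynomial unless $P$ is multiplication by $P(1)$ on one side. In the other direction, the operator in Theorem~\ref{thm:main}(e) extends to $\bfk[X]$ whenever $r$ is finite at a point $p_0$ with $\phi(p_0)=0$: put $P(1)=r(p_0)$.
\end{remark}

\section{Reducible identities in terms of mixed addition theorems}\label{sec:red}

Let $P$ be a transcendental operator with $I_P\ne0$. Its {\bf minimal polynomial} $F_P$ is the greatest common divisor of the elements of $I_P$. By Gauss's lemma it generates $I_P\,\bfk(s,t)[u]$, so $HF_P\in I_P$ for some nonzero $H\in\bfk[s,t]$. By Lemma~\ref{le:basic}(b), $F_P$ involves $u$.

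\begin{theorem}\label{thm:red}
\begin{enumerate}
\item Let $P$ be a transcendental operator with $I_P\neq0$ on an associative algebra. If $F_P$ has no one-sided factor, then every irreducible factor of $F_P$ that involves $u$ is a mixed addition polynomial.
\item Every mixed addition polynomial divides $F_P$ for some $P$ satisfying the hypotheses of {\rm(a)}.
\item Every irreducible $S$ that involves $u$ divides $F_P$ for some transcendental $(u-s)S$-operator $P$ on a free associative algebra. So the hypothesis on one-sided factors cannot be dropped.
\end{enumerate}
\end{theorem}

\begin{proof}
(a). Take a full identity $F=HF_P$ of $P$. Let $S$ be an irreducible factor of $F_P$ that involves $u$, and let $S(a,b,v_1)=0$. The field $K=\cl{a,b,c}$ is flat over $\bfk[a,b,c]$. After extension of scalars, Lemma~\ref{le:res} gives a $K[Q]$-linear map
$$\Lambda\colon M=K[V,Q]/\big(F(a,b,V),F(V,c,Q)\big)\longrightarrow K\otimes_{\bfk[a,b,c]}N .$$
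The algebra $M$ is finite-dimensional. Its points are the pairs $(v,q)$ with $v\in a*b$ and $q\in v*c$, and each set of points determines an idempotent of $M$. Put
$$\Sigma=\{v\in a*b\mid\cl v=\cl{v_1}\}.$$
Let $\epsilon$ be the idempotent of the points with $v\in\Sigma$, and let $\epsilon_q$ be the idempotent of the points with second coordinate $q$. By the Chinese remainder theorem, $\epsilon_q$ is represented by a polynomial in $Q$, and $\epsilon$ is represented by a polynomial $E(V)$ with $E(v_1)=1$.

By Lemma~\ref{le:basic}(b), the kernel of the original map $\Lambda$ on $\bfk[a,b,c,V]$ consists of multiples of $S(a,b,V)$. By flatness, the same is true on $K[V]$. Since $E(v_1)\ne0$, we get $\Lambda(\epsilon)\neq0$. As $\sum_q\epsilon_q=1$, there is a $q$ with $\Lambda(\epsilon\epsilon_q)\ne0$. In particular $q\in v*c$ for some $v\in\Sigma$.

Let $(v',q)$ be any point of $M$ with this $q$. Then $v'\in\cl{c,q}=\cl{c,v}$ and $v'\in\cl{a,b}$. So $dv'$ is a multiple of $dv$, and $v'\in\Sigma$. It follows that $\epsilon\epsilon_q=\epsilon_q$.

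The nonzero element $\Lambda(\epsilon_q)=\epsilon_q\cdot xyz$ is annihilated by a power of $Q-q$. By associativity and Lemma~\ref{le:res}, it is also annihilated by $R_2$. Hence $q\in a*(b*c)$, and $(a,b,v)$ belongs to a configuration. By Lemma~\ref{le:sep} it has an abelian relation. Since $\cl v=\cl{v_1}$, this is also an abelian relation of $(a,b,v_1)$. Now apply Proposition~\ref{pp:int}.

(b). Let $S$ come from a component $Z'$ of the surface~\eqref{eq:Z} for $\bfr_1,\bfr_2,\bfr_3$, with indices read modulo $3$. Choose $g\in G(\bfk)$ of infinite order such that no positive multiple of $g$ is the image of a pole of any $r_i$. Choose points $p_{i,n}\in C_i^\circ(\bfk)$ with $\phi_i(p_{i,n})=ng$.

The sums $m+n$, where $m$ is a power of $4$ and $n$ is twice a power of $4$, are pairwise distinct. Since $Z'$ maps onto $C_1^\circ\times C_2^\circ$, we may choose the points $p_{3,m+n}$ so that $(p_{1,m},p_{2,n},p_{3,m+n})\in Z'$ for all these pairs.

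Let $b_1,b_2,b_3$ be the group elements in $\bfk[\mathbb Z/3]$, so that $b_ib_j=b_{i+j}$. On $X\bfk[X]\otimes\bfk[\mathbb Z/3]$ define
$$P(X^nb_i)=r_i(p_{i,n})\,X^nb_i .$$
This operator is transcendental by Lemma~\ref{le:basic}(c). It satisfies the product of all mixed addition polynomials of the triples $(\bfr_i,\bfr_j,\bfr_{i+j})$, so $F_P$ is full. Every identity of $P$ vanishes at the points $(r_1(p_{1,m}),r_2(p_{2,n}),r_3(p_{3,m+n}))$ chosen above. They lie on the surface $S=0$. They are dense in it, because their first two coordinates run through a product of two infinite sets. So $S$ divides $F_P$.

(c). Choose distinct scalars $\alpha_1,\alpha_2,\dots$. Let $\gamma_{mn}$ be a root of $S(\alpha_m,\alpha_n,u)$ if there is one, and let $\gamma_{mn}=\alpha_m$ otherwise. On the free nonunitary algebra with generators $x_n,y_n$, $n\ge1$, put $P(w)=\kappa(w)w$ for each word $w$. Here $\kappa(w)=\gamma_{mn}$ if $w$ begins with $x_my_n$. In all other cases $\kappa(w)=\alpha_m$, where $x_m$ or $y_m$ is the first letter of $w$.

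Then $\kappa(w_1w_2)=\kappa(w_1)$ unless $w_1=x_m$ and $w_2$ begins with $y_n$. In that case $(\kappa(w_1),\kappa(w_2),\kappa(w_1w_2))=(\alpha_m,\alpha_n,\gamma_{mn})$. So $P$ is a $(u-s)S$-operator. It is transcendental by Lemma~\ref{le:basic}(c), and $S$ divides $F_P$ by density, as in (b).
\end{proof}

\begin{exam}
In part (a), none of the factors need be an addition polynomial. Let $\zeta$ be a primitive cube root of unity, and consider the basis $b_+=(\zeta,\zeta^2)$, $b_-=(\zeta^2,\zeta)$ of $\bfk\times\bfk$. We have $b_+^2=b_-$, $b_-^2=b_+$ and $b_+b_-=-b_+-b_-$. The operator $P(X^nb_\pm)=\pm nX^nb_\pm$ on $X\bfk[X]\otimes(\bfk\times\bfk)$ is transcendental and satisfies
$$(u+s+t)(u-s+t)(u+s-t).$$
No factor is realizable on its own, since a full polynomial $u-\alpha s-\beta t$ is compatible only for $\alpha=\beta=1$.
\end{exam}

\begin{remark}
The rigidity found here is special to two variables. Let $L$ and $R$ be left and right multiplication by an element of an associative algebra, and let $P=\kappa(L,R)$ for an arbitrary polynomial $\kappa$. The five polynomials
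$$\kappa(z_0,z_1),\quad\kappa(z_1,z_2),\quad\kappa(z_2,z_3),\quad\kappa(z_0,z_2),\quad\kappa(z_0,z_3)$$
in four variables are algebraically dependent. A relation between them is a nonzero element of the kernel of $\Lambda$, hence an identity of $P$ in $x,y,z$. So every function $\kappa$ of two variables gives rise to an identity in three variables.
\end{remark}

\section{Some explicit lists}\label{sec:lists}

\subsection{Closed identities}
The identities in Example~\ref{ex:list}(a) are closed: the two bracketings of $xyz$ yield the same relation. We now find all irreducible identities with this property.

Let $\Gamma$ be a finite group of automorphisms of $G$ such that $G/\Gamma$ is a rational curve, and let $\pi$ generate the field $\bfk(G)^\Gamma$. The possibilities are well known.
\smallskip
\begin{center}
\small
\begin{tabular}{c|c|cc|cccc}
$G$ & $\Ga$ & $\Gm$ & $\Gm$ & elliptic & $g_2=0$ & $g_3=0$ & $g_2=0$\\ \hline
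$|\Gamma|$ & $n\ge1$ & $1$ & $2$ & $2$ & $3$ & $4$ & $6$\\
$\pi$ & $g^n$ & $g$ & $g+g^{-1}$ & $\wp$ & $\wp'$ & $\wp^2$ & $\wp^3$
\end{tabular}
\end{center}
\smallskip
Let $e\in G(\bfk)$, and let $f$ be a nonconstant rational function of one variable. For independent $a,b$, choose $g,h\in G(\UU)$ with $\pi(g)=f(a)$ and $\pi(h)=f(b)$, and put
\begin{equation}\label{eq:coset}
a*b=\{v\in\UU\mid f(v)\in\pi(\Gamma g+\Gamma h+e)\}.
\end{equation}
This finite set is stable under the automorphisms fixing $a$ and $b$, and each of its elements forms a triangle with $a$ and $b$. So it is the multivalued product of a unique squarefree full polynomial with no factor in $\bfk[s,t]$. We denote this polynomial by $\Pi(G,\Gamma,e,f)$.

\begin{theorem}\label{thm:closed}
Every polynomial $\Pi(G,\Gamma,e,f)$ is closed, and every irreducible closed polynomial is of this form.
\end{theorem}

\begin{proof}
Let $\pi(l)=f(c)$. For the product in Eq.~\eqref{eq:coset}, both $(a*b)*c$ and $a*(b*c)$ consist of the elements $q$ with $f(q)\in\pi(\Gamma g+\Gamma h+\Gamma l+\Gamma e+e)$. This proves the first claim.

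Let $F$ be irreducible and closed. We keep $(a,b,v)$, $C$, $r$, $\omega$ and the primitive map $\phi$ from the proof of (c)$\Rightarrow$(d) in Theorem~\ref{thm:main}. Choose $c$ with $a,b,c$ independent, and choose $q\in v*c$. Let $\omega'$ be the form over $v$ in an abelian relation of $(v,c,q)$.

Let $\sigma$ be an automorphism of $\UU$ that fixes $v$ and $c$. Since $F$ is closed, the triangles $(\sigma a,\sigma b,v)$ and $(v,c,q)$ belong to a common configuration. By Lemmas~\ref{le:sep} and~\ref{le:unique}, $\sigma\omega_v$ is a constant multiple of $\omega'$. Every automorphism of $\cl v$ over $\bfk(v)$ extends to such a $\sigma$. So all conjugates of $\omega/dr$ over $\bfk(r)$ are constant multiples of $\omega/dr$. By Eq.~\eqref{eq:C}, the cover $r\colon C\to\mathbb P^1$ is Galois, and its group $\Gamma$ acts on $\omega$ through an injective character $\chi$. In particular $\Gamma$ is cyclic.

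Let $\gamma$ generate $\Gamma$. The invariant form $(\chi(\gamma)\eta,-\eta)$ on $G\times G$ vanishes on the image of $(\phi,\phi\circ\gamma)$. By Lemma~\ref{le:sub}, this image is dense in a coset of a connected subgroup of dimension one. Both projections of that subgroup to $G$ are isomorphisms, because $\phi$ and $\phi\circ\gamma$ are primitive. Hence $\phi\circ\gamma=\bar\gamma\circ\phi+e'$ for a constant $e'$ and an automorphism $\bar\gamma$ of $G$ with $\bar\gamma^*\eta=\chi(\gamma)\eta$.

If $\gamma\neq1$, then $\bar\gamma-1$ is surjective, so we can translate $\phi$ to make $e'=0$. Now $\Gamma$ acts faithfully on $G$, and $\phi$ is equivariant. The curve $G/\Gamma$ is dominated by $C/\Gamma=\mathbb P^1$. It is therefore rational, and $\pi\circ\phi=f\circ r$ for some rational function $f$.

After the translation, $F$ is defined by the surface $\phi(p_3)=\phi(p_1)+\phi(p_2)+e$ for some $e\in G(\bfk)$. This surface is irreducible, by Proposition~\ref{pp:prim}(b) applied to $\phi+e$. So $a*b$ consists of all the values $r(p_3)$ at its points with $r(p_1)=a$ and $r(p_2)=b$. For these points, $\phi(p_1)$ and $\phi(p_2)$ run through $\Gamma g$ and $\Gamma h$. Finally, for nonconstant $g'\in G(\UU)$, an element $v'$ equals $r(p_3)$ for some $p_3$ with $\phi(p_3)=g'$ exactly when $f(v')=\pi(g')$. This gives Eq.~\eqref{eq:coset}.
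\end{proof}

\begin{coro}\label{co:affine}
An irreducible full polynomial of degree one in some variable is realizable if and only if it is the numerator of $f(u)-f(s)-f(t)$ or of $f(u)-f(s)f(t)$ for a M\"obius transformation $f$.
\end{coro}

\begin{proof}
These numerators are addition polynomials. Conversely, a realizable $F$ has degree one in $u$ by Corollary~\ref{co:deg}. Its product is then single-valued, so $F$ is closed. In Eq.~\eqref{eq:coset} the points $g+\gamma h+e$, $\gamma\in\Gamma$, lie in distinct $\Gamma$-orbits. Hence $a*b$ has at least $|\Gamma|\deg f$ elements. So $\Gamma$ is trivial, $\deg f=1$, and $G$ is $\Ga$ or $\Gm$. The constant $e$ can be absorbed into $f$.
\end{proof}

\subsection{Homogeneous identities}
Let $\alpha=i/j$ be a nonzero rational number in lowest terms, with $j>0$. Let $F_\alpha$ be the addition polynomial of the algebraic function $(\mathbb P^1,X^i,X^j)$ on $\Ga$. It is unique by Proposition~\ref{pp:prim}(b), since every isogeny onto $\Ga$ is an isomorphism. It is the rationalized form of the equation $u^\alpha=s^\alpha+t^\alpha$.

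\begin{coro}\label{co:hom}
The realizable irreducible full polynomials that are homogeneous are exactly the $F_\alpha$, and these are pairwise distinct. The degree of $F_{i/j}$ is $ij$ if $i>0$, and $2|i|j$ if $i<0$. In particular there are finitely many in each degree.
\end{coro}

\begin{proof}
Let $F$ be such a polynomial, and take an abelian relation as in Proposition~\ref{pp:type}. For $x=a,b,v$ write $\omega_x=\psi_x\,dx/x$ with $\psi_x\in\cl x$. By homogeneity, the derivation $a\partial_a+b\partial_b$ sends $v$ to $v$. Contracting the abelian relation with it gives $\psi_v=\psi_a+\psi_b$.

Differentiating and using Lemma~\ref{le:unique}, we get $d\psi_x/\psi_x=\alpha\,dx/x$ for a single constant $\alpha$. Comparing residues at a zero of $x$ shows that $\alpha$ is rational, say $\alpha=i/j$ in lowest terms with $j>0$. So $\psi_x^j/x^i$ is a nonzero constant. It is the same for $x=a,b,v$, because the three types agree.

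If $\alpha=0$, then $\psi_a=\psi_b=\psi_v\neq0$, which is impossible. So $\alpha\ne0$, and we may scale the relation to make $\psi_x^j=x^i$. Since $i$ and $j$ are coprime, there is a $\xi_x$ with $\xi_x^j=x$ and $\xi_x^i=\psi_x$. Hence $F=F_\alpha$. Conversely, each $F_\alpha$ is a homogeneous addition polynomial, and it determines $\alpha$ by Lemma~\ref{le:unique}.

The projective plane curve $X_3^i=X_1^i+X_2^i$ has degree $i$ if $i>0$, and $2|i|$ if $i<0$. The curve $F_\alpha=0$ is its image under the map raising the coordinates to the power $j$. This map is birational on the curve. Indeed, suppose that a generic point $(X_1:X_2:X_3)$ and the point $(\zeta X_1:\zeta'X_2:X_3)$ both lie on it, with $\zeta^j=\zeta'^j=1$. Then $\zeta^i=\zeta'^i=1$, so $\zeta=\zeta'=1$. The degree is therefore multiplied by $j$.
\end{proof}

In degree one we obtain the derivation $F_1$. In degree two we obtain the Rota--Baxter identity $F_{-1}$ together with
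$$F_2=u^2-s^2-t^2,\qquad F_{1/2}=(u-s-t)^2-4st.$$
In degree three we obtain only
$$F_3=u^3-s^3-t^3,\qquad F_{1/3}=(u-s-t)^3-27stu.$$

\begin{thebibliography}{GGSZ}

\bibitem[Ax]{Ax} J. Ax, Some topics in differential algebraic geometry I: Analytic subgroups of algebraic groups, {\em Amer. J. Math.} {\bf 94} (1972), 1195--1204.

\bibitem[Br]{Br} M. R. Bremner, Operator identities of multiplicity 3 for associative algebras, arXiv:2507.23703.

\bibitem[BE]{BE} M. R. Bremner and H. A. Elgendy, A new classification of algebraic identities for linear operators on associative algebras, arXiv:2109.04391.

\bibitem[Bu]{Bu} V. M. Buchstaber, $n$-valued groups: theory and applications, {\em Mosc. Math. J.} {\bf 6} (2006), 57--84.

\bibitem[BK]{BK} V. Buchstaber and M. Kornev, Algebraic $n$-valued monoids on $\mathbb CP^1$, discriminants and projective duality, arXiv:2510.14010.

\bibitem[ES]{ES} G. Elekes and E. Szab\'o, How to find groups? (and how to use them in Erd\H{o}s geometry?), {\em Combinatorica} {\bf 32} (2012), 537--571.

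\bibitem[FMW]{FMW} U. First, J. Maglione and J. B. Wilson, A spectral theory for transverse tensor operators, arXiv:1911.02518.

\bibitem[Fr]{Fr} J. M. Freeman, On the classification of operator identities, {\em Stud. Appl. Math.} {\bf 51} (1972), 73--84.

\bibitem[FJ]{FJ} G. Frey and M. Jarden, Approximation theory and the rank of abelian varieties over large algebraic fields, {\em Proc. London Math. Soc.} (3) {\bf 28} (1974), 112--128.

\bibitem[GG]{GG} X. Gao and L. Guo, Rota's classification problem, rewriting systems and Gr\"obner--Shirshov bases, {\em J. Algebra} {\bf 470} (2017), 219--253.

\bibitem[GGSZ]{GGSZ} X. Gao, L. Guo, W. Y. Sit and S. Zheng, Rota--Baxter type operators, rewriting systems and Gr\"obner--Shirshov bases, arXiv:1412.8055.

\bibitem[GGZ]{GGZ} X. Gao, L. Guo and H. Zhang, Rota's program on algebraic operators, rewriting systems and Gr\"obner--Shirshov bases, arXiv:2108.11823.

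\bibitem[Gu]{Gu} L. Guo, Operated semigroups, Motzkin paths and rooted trees, {\em J. Algebraic Combin.} {\bf 29} (2009), 35--62.

\bibitem[GSZ]{GSZ} L. Guo, W. Y. Sit and R. Zhang, Differential type operators and Gr\"obner--Shirshov bases, {\em J. Symbolic Comput.} {\bf 52} (2013), 97--123.

\bibitem[Ko]{Ko} M. Kornev, $n$-valued analogue of Abel's theorem, arXiv:2610.14044.

\bibitem[PP]{PP} J. V. Pereira and L. Pirio, ``An Invitation to Web Geometry'', Springer, 2015.

\bibitem[Pi]{Pi} A. Pillay, ``Geometric Stability Theory'', Oxford University Press, 1996.

\bibitem[Ro]{Ro} G.-C. Rota, Baxter operators, an introduction, in: ``Gian-Carlo Rota on Combinatorics'', Birkh\"auser, Boston, 1995, 504--512.

\bibitem[Se]{Se} J.-P. Serre, ``Algebraic Groups and Class Fields'', Graduate Texts in Mathematics {\bf 117}, Springer, 1988.

\bibitem[ZGG]{ZGG} H. Zhang, X. Gao and L. Guo, Operator identities on Lie algebras, rewriting systems and Gr\"obner--Shirshov bases, arXiv:2202.05914.

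\end{thebibliography}

\end{document}
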